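\documentclass[12pt]{article}
\usepackage{amsfonts}
\title{On orchards with $k$ trees in a row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\area{{\rm area}}

\begin{document}

\maketitle

\begin{abstract}
The generalized orchard problem of Erd\H{o}s asks how many lines can pass through exactly $k$ out of $n$ points in the plane. We construct $n^2/(4A_k)-O_k(1)$ such lines, where $A_k$ is the least area of a centrally symmetric convex lattice $2k$-gon. The leading constant is at least $1/28$, $1/56$, $1/96$ for $k=4,5,6$, and at least $(27/16-o(1))/k^3$ for large $k$.

We prove that this count is best possible, up to an additive constant, for sets made of $k$ arithmetic progressions on parallel lines, whatever their real positions and steps. For unrestricted sets the problem remains open.
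\end{abstract}

\section{Introduction}

Given $n$ points in the real plane, we define a {\it $k$-row\/} to be a line which contains exactly $k$ of them. Let $f_k(n)$ be the largest possible number of $k$-rows, and put
$$c_k=\liminf_{n \to \infty} \frac{f_k(n)}{n^2}.$$
The case $k=3$ is Sylvester's orchard problem. There the group law on a cubic curve gives $c_3=1/6$, see \cite{BGS}, and Green and Tao \cite{GT} found $f_3(n)$ for all large $n$. Erd\H{o}s asked for the constants $c_k$ in general. See \cite{EP} and \cite[Chapter 7]{BMP}. We do not know of any $k \geq 4$ for which $c_k$ has been found.

In this note we relate $c_k$ to an extremal problem about lattice vectors. A {\it system\/} is a list $V=(v_1,...,v_k)$ of primitive vectors in $\Z^2$, no two of them parallel. Let
\begin{equation}
\label{defA}
A(V)=\sum_{i<j} |\det(v_i,v_j)|, \hskip 30 pt A_k=\min_V A(V).
\end{equation}
We assume throughout that $k \geq 3$. The symbol $O_k(1)$ stands for a quantity bounded in terms of $k$ alone.

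\begin{theorem}
\label{one}
We have
$$f_k(n) \geq \frac{n^2}{4A_k}-O_k(1).$$
In particular
$$c_4 \geq \frac{1}{28}, \hskip 15 pt
c_5 \geq \frac{1}{56}, \hskip 15 pt
c_6 \geq \frac{1}{96}, \hskip 15 pt
c_7 \geq \frac{1}{160}, \hskip 15 pt
c_8 \geq \frac{1}{236},$$
and $c_k \geq (27/16-o(1))/k^3$ as $k \to \infty$.
\end{theorem}

By a {\it $k$-orchard\/} we mean a finite set which lies on $k$ distinct vertical lines and meets each of them. We call it {\it evenly spaced\/} if its points on each of these lines form an arithmetic progression. The positions of the lines, and the initial terms, steps and lengths of the progressions, are arbitrary. A {\it transversal\/} is a non-vertical $k$-row. The examples behind Theorem \ref{one} are evenly spaced, and the rows we count are transversals. Our second result solves the problem in this class.

\begin{theorem}
\label{two}
The largest number of transversals of an evenly spaced $k$-orchard with $n$ points is
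$$\frac{n^2}{4A_k}+O_k(1).$$
\end{theorem}

These results fall short of determining $c_k$. They do not improve the known upper bounds for arbitrary sets, such as $c_4 \leq 1/14$, which follows from Melchior's inequality, or $c_k=O(k^{-3})$, which follows from the Szemer\'edi--Trotter theorem \cite{ST}.

The use of lattices in this problem is old. Croft and Erd\H{o}s used them to show that $c_k>0$; see \cite{EP}. The best earlier bounds that we know for small $k$ are due to Pal\'asti \cite{P}. They are $7/200$, $2/135$ and $47/4860$ for $k=4,5,6$. (We have not rechecked these figures against the original, and nothing below depends on them.) For large $k$, the narrow grid of Elekes \cite{E}, in the form given by Apfelbaum \cite{A}, yields $(1+o(1))/k^3$. Balko, Sheffer and Tang \cite{BST} worked out the constants of grids for the related problem of counting incidences.

What we add is the best choice of directions and of the shape of the lattice region. The shape is a zonotope. This is an instance of the classical Wulff construction, and zonotopes arise for the same reason in the work of Barber and Erde \cite{BE} on edge boundaries in lattices. The least area of a convex lattice polygon with a given number of sides was studied by Simpson \cite{S} and by B\'ar\'any and Tokushige \cite{BT}.

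The proof of Theorem \ref{one} occupies \S 2. We first turn transversals into lattice points, then count the lattice points in a zonotope, and then estimate $A_k$.

The proof of Theorem \ref{two} is in \S 3. We show that an evenly spaced orchard with many transversals comes from a lattice, and then we use the Brunn--Minkowski inequality.

In \S 4 we drop the assumption of even spacing and prove a weaker upper bound.

\section{The Construction}

\subsection{Lines as Lattice Points}

Let $V$ be a system. We associate to it the linear forms
$$\ell_i(p)=\det(v_i,p), \hskip 30 pt i=1,...,k.$$
Each $\ell_i$ maps $\Z^2$ onto $\Z$, because $v_i$ is primitive. Given integers $\alpha_i \leq \beta_i$, define
\begin{equation}
\label{defP}
P=\{p \in \Z^2:\ \alpha_i \leq \ell_i(p) \leq \beta_i \ {\rm for\ all}\ i\},
\hskip 20 pt
N=\sum_{i=1}^k (\beta_i-\alpha_i+1).
\end{equation}

\begin{lemma}
\label{dual}
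There is an evenly spaced $k$-orchard with $N$ points and at least $|P|$ transversals.
\end{lemma}

\startproof
After applying an element of $SL_2(\Z)$ we can assume that no $v_i$ is vertical. Then $\ell_i(X,Y)=\lambda_iX+\mu_iY$ with $\mu_i \not =0$. The numbers $x_i=\lambda_i/\mu_i$ are distinct, since no two of the $v_i$ are parallel. Our orchard consists of the points
$$(x_i,m/\mu_i), \hskip 30 pt 1 \leq i \leq k, \hskip 15 pt m=\alpha_i,...,\beta_i.$$
The line $y=Xx+Y$ contains $(x_i,m/\mu_i)$ exactly when $\ell_i(X,Y)=m$. So, for each $(X,Y) \in P$ this line contains one point of the orchard on each of the $k$ vertical lines.
\endproof

\subsection{The Zonotope}

For a nonempty compact convex set $K \subset \R^2$, let $w_i(K)$ be the length of the interval $\ell_i(K)$. Let $Z$ be the Minkowski sum
$$Z=[0,v_1]+...+[0,v_k].$$
This is a centrally symmetric convex lattice $2k$-gon whose edge vectors are $\pm v_1,...,\pm v_k$.

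\begin{lemma}
\label{sum}
We have
$$\area(K+Z)=\area(K)+\sum_{i=1}^k w_i(K)+A(V).$$
Also $\area(Z)=A(V)$ and $\sum_i w_i(Z)=2A(V)$.
\end{lemma}

\startproof
Adding the segment $[0,v_j]$ to a convex set lengthens each chord parallel to $v_j$ by $\|v_j\|$. Hence the area increases by the value of $w_j$ on that set. The function $w_j$ is additive under Minkowski sums, and $w_j([0,v_i])=|\det(v_i,v_j)|$. If we add the $k$ segments to $K$ one at a time, the $j$th step therefore increases the area by
$$w_j(K)+\sum_{i<j}|\det(v_i,v_j)|.$$
Summing over $j$ gives the first formula. The second is the case when $K$ is a point. The third follows from the additivity of the $w_i$.
\endproof

Now choose $V$ with $A(V)=A_k$, and write $A=A_k$. Let $r \geq 1$ be an integer and let $[\alpha_i,\beta_i]=\ell_i(rZ)$. Every edge of $rZ$ is parallel to some $v_i$, so the set $P$ in Equation \ref{defP} is $rZ \cap \Z^2$. The polygon $rZ$ has area $Ar^2$ and has $2kr$ lattice points on its boundary. Pick's formula and Lemma \ref{sum} give
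\begin{equation}
\label{exact}
N=2Ar+k, \hskip 30 pt |P|=Ar^2+kr+1=\frac{N^2-k^2}{4A}+1.
\end{equation}

For example, the vectors $(1,0),(0,1),(1,1),(-1,1)$ lead to a translate of the octagon
$$0 \leq X,Y \leq 3r, \hskip 20 pt r \leq X+Y \leq 5r, \hskip 20 pt |X-Y| \leq 2r.$$
The resulting orchard has $14r+4$ points and $7r^2+4r+1$ transversals.

\subsection{The Remaining Sizes}
\label{rest}

Let $n \geq 2A+k$, and write $n=2Ar+k+s$ with $r \geq 1$ and $0 \leq s<2A$. We keep the integers $\alpha_i,\beta_i$ chosen above, except that we replace $\beta_1$ by $\beta_1+s$. Now $N=n$. Let $P'$ be the enlarged set of lattice points.

The edge of $rZ$ on the line $\ell_1=\beta_1$ contains lattice points
$$p_m=p_0+mv_1, \hskip 30 pt m=0,...,r.$$
For $i \not =1$ the integers $\ell_i(p_m)$ form a strictly monotone sequence in $[\alpha_i,\beta_i]$. Thus $\ell_i(p_m)$ is at least $\min(m,r-m)$ away from both ends of this interval. Choose $u \in \Z^2$ with $\ell_1(u)=1$, and put $D=2A\max_i|\ell_i(u)|$. This number does not depend on $n$. The points
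$$p_m+ju, \hskip 30 pt D \leq m \leq r-D, \hskip 15 pt 1 \leq j \leq s$$
are distinct and belong to $P' \setminus P$. Hence
$$|P'| \geq Ar^2+kr+s(r-2D)=\frac{n^2}{4A}-\frac{(k+s)^2}{4A}-2sD.$$
The last two terms are $O_k(1)$. By Lemma \ref{dual}, some evenly spaced $k$-orchard with $n$ points has at least $n^2/(4A_k)-O_k(1)$ transversals. This is the first assertion of Theorem \ref{one}.

\subsection{The Size of the Constant}

Consider the list
$$(1,0),\ (0,1),\ (1,1),\ (-1,1),\ (1,2),\ (2,1),\ (-1,2),\ (-2,1).$$
The first three vectors form a system with $A(V)=3$. The table records the effect of adding the others in turn.

\begin{center}
\begin{tabular}{c|c|l|c}
$k$ & $v_k$ & $|\det(v_i,v_k)|$ for $i<k$ & $A(v_1,...,v_k)$ \\
\hline
$4$ & $(-1,1)$ & $1,1,2$ & $7$ \\
$5$ & $(1,2)$ & $2,1,1,3$ & $14$ \\
$6$ & $(2,1)$ & $1,2,1,3,3$ & $24$ \\
$7$ & $(-1,2)$ & $2,1,3,1,4,5$ & $40$ \\
$8$ & $(-2,1)$ & $1,2,3,1,5,4,3$ & $59$
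\end{tabular}
\end{center}

\noindent
The stated bounds on $c_4,...,c_8$ follow from the last column.

\begin{lemma}
\label{large}
We have $A_k \leq (4/27+o(1))k^3$ as $k \to \infty$.
\end{lemma}

\startproof
The primitive vectors have density $6/\pi^2$ in $\Z^2$. Up to sign, there are $(3/\pi+o(1))h^2$ of them with length at most $h$. List them up to sign in order of length. Then $\|v_j\|=(1+o(1))\sqrt{\pi j/3}$, and the zonotope generated by the first $k$ has perimeter
$$L=2\sum_{j=1}^k \|v_j\|=\bigg(\frac{4}{3}+o(1)\bigg)\sqrt{\frac{\pi}{3}}\ k^{3/2}.$$
By the isoperimetric inequality its area is at most $L^2/(4\pi)=(4/27+o(1))k^3$. Now apply Lemma \ref{sum}.
\endproof

Since $c_k \geq 1/(4A_k)$, all parts of Theorem \ref{one} are now established.
\newline

\noindent
{\bf Remark:\/} Every centrally symmetric convex lattice $2k$-gon is a translate of a sum of $k$ lattice segments, and replacing these by primitive segments does not increase the area. So $A_k$ is the least area of such a polygon. Simpson \cite{S} showed that the least area of a convex lattice $2k$-gon is attained by a centrally symmetric one. The results of \cite{BT} then show that $A_k/k^3$ converges, and the computations there put the limit slightly below $4/27$. Our proofs do not use these facts.

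\section{The Upper Bound}

We obtained the lower bound of Theorem \ref{two} in \S \ref{rest}. For the upper bound, we fix an evenly spaced $k$-orchard with $n$ points and at least one transversal.

\subsection{Finding the Lattice}

Suppose that the $i$th progression lies on the line $x=x_i$, and has $n_i$ terms and step $s_i>0$. If $n_i=1$ we take $s_i=1$. We identify the line $y=Xx+Y$ with the point $(X,Y)$, and we let $P$ be the set of transversals.

After an affine map of the form $(x,y) \to (x,y-ax-b)$, we can assume that $y=0$ is a transversal. The $i$th progression is then $\{x_i\} \times s_iJ_i$, where $J_i$ is a set of $n_i$ consecutive integers containing $0$. Put
$$L_i(X,Y)=\frac{Xx_i+Y}{s_i}.$$
Any two of these forms are linearly independent, and
$$P=\{p \in \R^2:\ L_i(p) \in J_i \ {\rm for\ all}\ i\}.$$

\begin{lemma}
\label{lattice}
Either $|P| \leq n$, or else $P$ is not collinear and a linear change of coordinates puts it in the form of Equation \ref{defP}, for some system $V$, with $N \leq n$.
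\end{lemma}

\startproof
If $P$ lies on a line, then one of $L_1,L_2$ is injective on that line and $|P| \leq n$. Suppose that $P$ does not lie on a line. The group
$$\Lambda=\{p \in \R^2:\ L_i(p) \in \Z \ {\rm for\ all}\ i\}$$
is discrete because $L_1$ and $L_2$ are independent. It contains $P$, so it has rank $2$. Choose coordinates in which $\Lambda=\Z^2$. Each $L_i$ now has integer coefficients. Hence $L_i=g_i\det(v_i,\cdot)$, with $g_i$ a positive integer and $v_i$ primitive. The $v_i$ form a system. For $p \in \Z^2$, the condition $L_i(p) \in J_i$ says that $\ell_i(p)$ belongs to a certain set of at most $n_i$ consecutive integers.
\endproof

In the first alternative we are done, because $n \leq n^2/(4A_k)+A_k$. From here on we assume the second alternative.

\subsection{Area and Lattice Points}

\begin{lemma}
\label{iso}
If $K$ is a compact convex set and $\sum_i w_i(K) \leq n$, then
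$$\area(K) \leq \frac{n^2}{4A(V)}.$$
\end{lemma}

\startproof
The Brunn--Minkowski inequality in the plane says that
$$\sqrt{\area(K+Z)} \geq \sqrt{\area(K)}+\sqrt{\area(Z)}.$$
Squaring and using Lemma \ref{sum}, we get $\sum_i w_i(K) \geq 2\sqrt{A(V)\,\area(K)}$.
\endproof

We compare $|P|$ with an area in two ways. The first estimate is uniform in $V$. The second has a bounded error, but the bound depends on $V$.

\begin{lemma}
\label{crude}
We have $|P| \leq n^2/(4A(V))+n+1$.
\end{lemma}

\startproof
Let $Q$ be the convex hull of $P$, and let $B$ be the number of lattice points on its boundary. At most $n_1$ integer level lines of $\ell_1$ meet $Q$. The two extreme ones each contain at most $n_2$ lattice points of $Q$, because $\ell_2$ is injective on them. Each of the others meets the boundary twice. Hence $B \leq 2n_1+2n_2 \leq 2n$. By Pick's formula, $|P|=\area(Q)+B/2+1$. Now apply Lemma \ref{iso} to $Q$.
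\endproof

\begin{lemma}
\label{fine}
We have $|P| \leq n^2/(4A(V))+C(V)$, where $C(V)$ depends only on $V$.
\end{lemma}

\startproof
Consider the convex polygon
$$K=\{p \in \R^2:\ \alpha_i-1/2 \leq \ell_i(p) \leq \beta_i+1/2 \ {\rm for\ all}\ i\}.$$
It has at most $2k$ edges, its boundary contains no lattice point, and $K \cap \Z^2=P$. Also $\sum_i w_i(K) \leq N \leq n$. In view of Lemma \ref{iso}, it is enough to bound the difference between $|P|$ and $\area(K)$ in terms of $V$.

Let $I$ be the projection of $K$ to the $X$-axis. For $X \in I$, let $t(X)$ and $b(X)$ be the heights of the top and bottom of $K$. Put $h=t-b$ on $I$ and $h=0$ elsewhere. Let $\psi(y)=y-\lfloor y \rfloor-1/2$. When $X \in I$ is an integer, $b(X)$ is not an integer, and so there are $\lfloor t(X) \rfloor-\lfloor b(X) \rfloor$ points of $P$ above $X$. Therefore
\begin{equation}
\label{columns}
|P|=\sum_{X \in \Z} h(X)-\sum_{X \in I \cap \Z}\psi(t(X))+\sum_{X \in I \cap \Z}\psi(b(X)).
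\end{equation}

We deal with the last two sums edge by edge. A non-vertical edge lies on a line $\lambda X+\mu Y=c+1/2$. Here $c$ is an integer and $\lambda,\mu$ are the coprime coefficients of some $\ell_i$. As $X$ runs through $|\mu|$ consecutive integers, the fractional part of $Y$ takes each of the values
$$\frac{j+1/2}{|\mu|}, \hskip 30 pt j=0,...,|\mu|-1$$
once. These values have mean $1/2$, so the corresponding values of $\psi$ add up to zero. Thus the edge contributes at most $|\mu|$ in absolute value.

It remains to treat the first sum in Equation \ref{columns}. The function $h$ is piecewise linear, with slopes bounded in terms of $V$. It can jump only at a vertical edge of $K$. Such an edge comes from a form $\ell_i=\pm X$, so its abscissa lies in $\Z+1/2$. Hence, for each integer $X$, the function $h$ is Lipschitz on $(X-1/2,X+1/2)$, with a constant depending only on $V$. The difference
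$$h(X)-\int_{X-1/2}^{X+1/2}h$$
is therefore bounded in terms of $V$. It vanishes unless the open interval contains the abscissa of a vertex of $K$, and this happens for at most $2k$ integers $X$. Since $\int h=\area(K)$, the lemma follows.
\endproof

\subsection{A Uniform Constant}

The number $A(V)$ is an integer and is at least $A_k$. This leaves two cases.
\newline
\newline
{\bf Case 1:\/} Suppose that $A(V) \geq A_k+1$. Lemma \ref{crude} gives
$$|P|-\frac{n^2}{4A_k} \leq n+1-\frac{n^2}{4A_k(A_k+1)} \leq A_k(A_k+1)+1.$$
{\bf Case 2:\/} Suppose that $A(V)=A_k$. After applying an element of $GL_2(\Z)$ we have $v_1=(1,0)$ and $v_2=(a,b)$ with $0 \leq a<b \leq A_k$. Each remaining $v_i$ is determined by its determinants with $v_1$ and $v_2$, and these are integers of absolute value at most $A_k$. So there are finitely many possibilities for $V$. Lemma \ref{fine} bounds $|P|-n^2/(4A_k)$ by the largest of the finitely many constants $C(V)$.
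\newline

In both cases the bound depends only on $k$, and Theorem \ref{two} follows.

\section{Orchards with Uneven Spacing}

When the points on the $k$ vertical lines are arbitrary, we lose the lattice from Lemma \ref{lattice}. Convexity alone still gives an estimate.

\begin{lemma}
\label{uneven}
A $k$-orchard with $n$ points has at most
$$\frac{n^2}{2k(k-1)}+n$$
transversals.
\end{lemma}

\startproof
Let $L_i(X,Y)=Xx_i+Y$. For a finite set $P \subset \R^2$, put $M=\sum_i|L_i(P)|$. The set of transversals has $M \leq n$, so it suffices to bound $|P|$ in terms of $M$.

Suppose that $P$ is nonempty. Let $r$ be the least size of a nonempty fiber of any of the maps $L_i:P \to \R$. We claim that
\begin{equation}
\label{poor}
r \leq \frac{M-k}{k(k-1)}+1.
\end{equation}
This is clear if $r=1$. If $r \geq 2$, the convex hull of $P$ is a polygon. Each $L_j$ attains its maximum and its minimum along edges, and each of these $2k$ edges contains at least $r$ points of $P$. Fix $i$ and follow one of the two boundary arcs which join the two edges belonging to $L_i$. This arc contains one edge belonging to $L_j$ for every $j \not =i$, and $L_i$ is strictly monotone along it. Hence $|L_i(P)| \geq (k-1)(r-1)+1$. Summing over $i$ proves the claim.

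Deleting a fiber of size $r$ lowers $M$ by at least $1$. We repeat this until nothing is left. Equation \ref{poor} then gives
$$|P| \leq \sum_{m=k}^{M}\bigg(\frac{m-k}{k(k-1)}+1\bigg) \leq \frac{M^2}{2k(k-1)}+M,$$
as desired.
\endproof

Since $A_3=3$, Lemma \ref{uneven} and Theorem \ref{two} have the same leading constant $1/12$ when $k=3$. This recovers the classical fact that intervals asymptotically maximize the number of solutions of $a+b=c$. When $k=4$, the best constant for arbitrary $4$-orchards lies between $1/28$ and $1/24$. We expect that it is $1/28$, but we have no proof. We also do not know whether, for some $k \geq 4$, sets of a different kind beat all $k$-orchards, in the way that smooth cubics do for $k=3$.

\end{document}
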